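# VANISHING OF THE TOPOLOGICAL WITTEN GENUS ON GENERALIZED COMPLETE INTERSECTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We lift vanishing theorems of Landweber–Stong type to topological modular forms. The tmf-valued Witten genus is shown to vanish on generalized complete intersections that inherit their string structure from a product of projective spaces, a projective bundle or, more generally, a manifold with a suitable circle action. It follows that the mod 2 vanishing theorem of Chen, Han and Zhang holds without its parity hypothesis. We also refine their generalized Witten genus to tmf, prove that the refinement vanishes, and show that their numerical theorem needs its inequality for only one projective factor.

## 1. Introduction

Let $M$ be a closed string manifold of dimension $d$. When $d=4k$, its Witten genus [20] is the modular form
$$W(M)=\left\langle \widehat A(TM)\,\mathrm{ch}\,\Theta(T_{\mathbf C}M),[M]\right\rangle,\qquad \Theta(T_{\mathbf C}M)=\bigotimes_{m\ge1}S_{q^m}(\widetilde{T_{\mathbf C}M}),$$
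where $q=e^{2\pi i\tau}$. When $d=8k+2$, the mod 2 index of the corresponding real operator is the mod 2 Witten genus $\phi(M)\in\mathbf Z_2[[q]]$ of [10].

Both invariants are determined by the *topological Witten genus* $\sigma(M)\in\pi_d\mathrm{tmf}$, the image of $M$ under the orientation $\sigma:MString\to\mathrm{tmf}$ of Ando, Hopkins and Rezk [2]. This class contains more information. For example, the 3-torsion of $\pi_{10}\mathrm{tmf}=\mathbf Z/6$, the group $\pi_{14}\mathrm{tmf}=\mathbf Z/2$ and the torsion of $\pi_{20}\mathrm{tmf}=\mathbf Z\oplus\mathbf Z/24$ are invisible to $W$ and $\phi$.

Landweber and Stong proved that $W$ vanishes on string complete intersections in a projective space [16, pp. 87–88]. Chen and Han [9] extended this to generalized complete intersections in $\mathbf CP^{n_1}\times\cdots\times\mathbf CP^{n_s}$, assuming that for every $\beta$ at most $n_\beta-2$ equations involve the $\beta$-th factor. Under the same assumption, Chen, Han and Zhang [10] proved the vanishing of their generalized Witten genus $W_c$ in the string$^c$ case. They also proved that $\phi$ vanishes if one equation has only even degrees, and they raised the problem of refining $W_c$ homotopy theoretically.

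Later work has enlarged the class of ambient manifolds. Xiao [21] treated toric varieties, and Han, Li and Lü [13] certain generalized Bott manifolds. Wiemeler [19] treated homogeneous spaces and other manifolds with large symmetry, which includes earlier results on Grassmannians and flag manifolds. These theorems concern the rational invariant $W$. The mod 2 theorem of [10] is the only vanishing theorem of this type for a torsion invariant that we know.

In this paper we prove that the whole class $\sigma(V)$ vanishes. Let $V\subset X$ be the zero locus of a sum $E$ of line bundles, and suppose that $TX-E$ is string. Our main result, Theorem 4.1, says that $\sigma(V)=0$ whenever a circle acts on $X$ with a fixed component $Z$ of codimension two such that $H_i(X,Z)=0$ for $i\le2$. We deduce that $\sigma(V)=0$ in every product of projective spaces if $\dim V>0$, in projective bundles with fibre $\mathbf CP^n$, $n\geq2$, and in the toric settings of [21] and [13]. In particular the parity hypothesis of [10] can be removed.

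We then define a tmf-valued refinement of $2W_c$ and prove its vanishing. For $W_c$ itself, we show that the inequality above is needed for just one $\beta$. Examples show the limits of these statements, and one of them answers a question in [19].

The proof places $V$ in families over the spaces $BSU(r)$. Together these families extend $\sigma(V)$ to a class in $\mathrm{tmf}^{-d}(MSU)$. This class is rationally zero, by the residue method of Landweber and Stong or by a theorem of Liu [18] and Dessai [11]. On the other hand, the $K(2)$-local tmf-cohomology of $MSU$ has no torsion, and this forces $\sigma(V)=0$. Applying the Liu–Dessai theorem to the ambient manifold is the method of [19]. The relation between $MSU$ and the string orientation was studied by Ando, French and Ganter [1] and by Lin and Yamashita [17].

Section 2 collects the known results that we use. Section 3 introduces the refined genus of string$^c$ manifolds and proves the criterion involving $MSU$. The vanishing theorems are stated and proved in Section 4.

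## 2. Preliminaries

**2.1. Theta functions and the Witten class.** We use the normalized theta function
$$\vartheta(z)=(e^{z/2}-e^{-z/2})\prod_{m\ge1}\frac{(1-q^me^z)(1-q^me^{-z})}{(1-q^m)^2}.$$
It has simple zeros exactly on the lattice $2\pi i(\mathbf Z+\mathbf Z\tau)$. Put $\chi_1=\vartheta$ and $\chi_3(z)=\vartheta(2z)/\vartheta(z)$. These functions are entire. For $\kappa\in\{1,3\}$ and $a,b\in\mathbf Z$,
$$\chi_\kappa\big(z+2\pi i(a\tau+b)\big)=(-1)^{a+b}q^{-\kappa a^2/2}e^{-\kappa az}\chi_\kappa(z).\tag{2.1}$$

If a real bundle $F$ has formal roots $\pm z_i$, its Witten class is $\mathcal W(F)=\prod z_i/\vartheta(z_i)$. Thus $W(M)=\langle\mathcal W(TM),[M]\rangle$. If $F$ is complex with Chern roots $z_i$, we write $\vartheta(F)=\prod\vartheta(z_i)=e(F)/\mathcal W(F)$.

**Theorem 2.1** (Liu [18], Dessai [11, Theorem 3.2]). *Let $N$ be a closed connected spin$^c$ manifold of even dimension. Suppose that $S^1$ acts on $N$, on its spin$^c$ structure and on a complex vector bundle $F$. Assume that $c_1(F)$ is the Chern class of the spin$^c$ structure, and that rationally*
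$$p_1(F-TN)_{S^1}=I u^2\quad\text{with } I<0,$$
*where $u$ generates $H^2(BS^1)$. Then the spin$^c$ Dirac operator twisted by $\Lambda_{-1}F^*\otimes\Theta(T_{\mathbf C}N-F_{\mathbf R}\otimes\mathbf C)$ has zero equivariant index. Equivalently, the equivariant integral of $\mathcal W(TN)\vartheta(F)$ over $N$ is zero.*

**2.2. Topological modular forms.** The composite $MString\to\mathrm{tmf}\to KO[[q]]$ is the $KO$-valued Witten genus [2], [15, Appendix A]. Hence $\sigma(M)=0$ implies $W(M)=0$ and $\phi(M)=0$. The ring $\pi_*\mathrm{tmf}\otimes\mathbf Q$ is the ring of rational modular forms, and the rational characteristic class of $\sigma$ is $\mathcal W$.

We need the following standard facts about $\mathrm{TMF}=\mathrm{tmf}[\Delta^{-24}]$; see [5], [6], [7], [12].

**(T1)** The map $\pi_*\mathrm{tmf}\to\pi_*\mathrm{TMF}$ is injective. Each $\pi_d\mathrm{TMF}$ is finitely generated over $\pi_0\mathrm{TMF}=\mathbf Z[j]$ and has only 2- and 3-primary torsion. The torsion subgroup of $\pi_d\mathrm{TMF}[j^{-1}]$ is a free $\mathbf F_2[j^{\pm1}]$-module, possibly zero.

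**(T2)** Let $p\in\{2,3\}$ and let $C$ be the supersingular elliptic curve over $\mathbf F_{p^2}$. Let $R$ be the Lubin–Tate spectrum of its formal group, and let $G=\mathrm{Aut}(C)\rtimes\mathrm{Gal}(\mathbf F_{p^2}/\mathbf F_p)$. Then $L_{K(2)}\mathrm{TMF}\simeq R^{hG}$, and $\pi_dR^{hG}$ is the $(p,j)$-adic completion of $\pi_d\mathrm{TMF}$.

Here $R$ is even periodic, and $R_0=W(\mathbf F_{p^2})[[u_1]]$ has maximal ideal $\mathfrak m=(p,u_1)$.

**Lemma 2.1.** *A torsion element of $\pi_d\mathrm{tmf}$ that maps to zero in $\pi_dR^{hG}$ for $p=2$ and for $p=3$ is zero.*

*Proof.* Let $a\in\pi_d\mathrm{TMF}$ be its $p$-primary component. It dies in the $(p,j)$-adic completion. By Krull's theorem, $f(j)a=0$ for some $f\in1+(p,j)$.

Since $f$ is nonzero modulo $p$, the last assertion of (T1) shows that $a$ dies in $\pi_d\mathrm{TMF}[j^{-1}]$. Thus $a$ is killed by $f$, by a power of $j$ and by a power of $p$. These generate the unit ideal of $\mathbf Z[j]$, so $a=0$. $\square$

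## 3. Refined Witten genera

**3.1. The topological genus of a string$^c$ manifold.** Let $M$ be a closed even dimensional spin$^c$ manifold with associated line bundle $L$, and put $c=c_1(L)$. Set $\kappa=3$ if $\dim M=4k$ and $\kappa=1$ if $\dim M=4k+2$. By the duplication formula for $\vartheta$, the generalized Witten genus of [10, (3.1)–(3.4)] is
$$W_c(M)=\tfrac12\left\langle\mathcal W(TM)\chi_\kappa(c),[M]\right\rangle.\tag{3.1}$$

Define virtual bundles $\Lambda_1(L)=L$ and $\Lambda_3(L)=L^2-L$. The bundle $TM-\Lambda_\kappa(L)$ is spin, and its class $p_1/2$ is the class $(p_1(M)-\kappa c^2)/2$ of [10, Definition 3.1]. So $M$ is string$^c$ exactly when $TM-\Lambda_\kappa(L)$ admits a string structure. Fix such a structure, and define a $4k$-manifold $M^\natural$ as follows.

- If $\kappa=1$, let $M^\natural$ be the zero locus of a transversal section of $L$.
- If $\kappa=3$, let $M^\natural=\{v\in L: v^2=s\}$, where $s$ is a transversal section of $L^2$. This is a branched double cover of $M$.

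In both cases $TM^\natural$ is stably the pullback of $TM-\Lambda_\kappa(L)$. So $M^\natural$ is a string manifold, and its bordism class does not depend on the section.

**Definition 3.1.** $\sigma_c(M):=\sigma(M^\natural)\in\pi_{4k}\mathrm{tmf}$.

Pushing $\mathcal W(TM^\natural)$ forward to $M$ gives $\mathcal W(TM)\chi_\kappa(c)$. By (3.1), the modular form of $\sigma_c(M)$ is therefore $2W_c(M)$.

**3.2. A criterion for vanishing in tmf.** The following proposition is suggested by the description of $R_0MSU$ in [3], and it may be known to experts. We give a direct proof.

**Proposition 3.1.** *With the notation of (T2), the map $(R^{hG})^*(MSU)\to R^*(MSU)$ is injective.*

*Proof.* Let $P=R_0MSU$, a commutative $R_0$-algebra that is free as a module.

*Step 1. For every $g\in G$ of order $p$ there is $b\in P$ such that $b-gb$ is a unit in $P/\mathfrak mP$.*

If $g$ acts nontrivially on $R_0/\mathfrak m$, take $b\in R_0$. Otherwise choose a coordinate $x\in\widetilde R^0(\mathbf CP^\infty)$, with formal group law $+_R$, and write $gx=\gamma(x)$. Modulo $\mathfrak m$, the series $\gamma$ is an automorphism of order $p$ of a formal group of height two. Hence
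$$\gamma(x)\equiv x+ax^\mu+\cdots\pmod{\mathfrak m},\qquad a\ne0.$$
Here $ax^\mu$ is the leading term of the endomorphism $\gamma-_R\mathrm{id}$, so $\mu>1$ is a power of $p$. If $p=2$, then $\gamma\equiv[-1]$ because the endomorphism ring is a domain, and so $\mu=4$. In all cases $\mu\ge3$ and $p\nmid\mu-1$.

Consider the virtual $SU$-bundle $\zeta=(L_1-1)(L_2-1)$ on $\mathbf CP^\infty\times\mathbf CP^\infty$. The coordinate gives a Thom class $t\in R^0(\mathrm{Th}\,\zeta)$. On the Thom class of a line bundle with Euler class $x$, the element $g$ acts by multiplication by $v(x)=\gamma(x)/x$. Therefore
$$gt=\frac{v(x+_Ry)\,v(0)}{v(x)\,v(y)}\;t.$$
Modulo $\mathfrak m$ and terms of degree at least $\mu$, this factor is
$$1+a\big((x+y)^{\mu-1}-x^{\mu-1}-y^{\mu-1}\big).$$

The map $\mathrm{Th}\,\zeta\to MSU\to R\wedge MSU$ defines a class $w(x,y)\,t$, with $w=\sum w_{ij}x^iy^j\in P[[x,y]]$ and $w_{00}=1$. This class is fixed by $g$, since it comes from $MSU$. Comparing the coefficients of $xy^{\mu-2}$ in $w\,t$ and $g(w\,t)$ gives
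$$w_{1,\mu-2}-g\,w_{1,\mu-2}\equiv(\mu-1)a\pmod{\mathfrak mP}.$$
The right side is a unit, which proves Step 1.

*Step 2. The higher cohomology vanishes.*

Let $G_p$ be a Sylow $p$-subgroup of $G$. Every $g\neq1$ in $G_p$ has a power of order $p$. By Step 1, the elements $b-gb$ then generate the unit ideal of $P/\mathfrak mP$. For a finite group action with this property the trace is onto the invariants [8, Theorem 1.3 and Lemma 1.6]. So there is $b\in P$ with
$$\sum_{g\in G_p}gb=1+\varepsilon,\qquad\varepsilon\in\mathfrak mP.$$

The group $R^n(MSU)$ is zero for odd $n$. For even $n$ it is $\mathcal M=\mathrm{Hom}_{R_0}(P,R_{-n})$. This is a $P$-module with a compatible $G$-action. It is a product of copies of $R_0$, hence $\mathfrak m$-adically complete, so $1+\varepsilon$ acts invertibly on it.

The endomorphism $\psi=b(1+\varepsilon)^{-1}$ of $\mathcal M$ satisfies $\sum_{g\in G_p}g\psi g^{-1}=\mathrm{id}$. It follows that $H^i(G_p;\mathcal M)=0$ for $i>0$. Since $\mathcal M$ is $p$-local, also $H^i(G;\mathcal M)=0$ for $i>0$. The homotopy fixed point spectral sequence collapses and gives $(R^{hG})^*(MSU)\cong R^*(MSU)^G$. $\square$

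**Theorem 3.1.** *If $\Phi\in\mathrm{tmf}^{-d}(MSU)$ maps to zero in $(\mathrm{tmf}\wedge H\mathbf Q)^{-d}(MSU)$, then its restriction along the unit $S^0\to MSU$ is zero in $\pi_d\mathrm{tmf}$.*

*Proof.* The restriction is a torsion class. Since $R_*MSU$ is free over the torsion-free ring $R_*$, the group $R^*(MSU)$ injects into $(R\wedge H\mathbf Q)^*(MSU)$. So $\Phi$ vanishes in $R^{-d}(MSU)$. By Proposition 3.1 it vanishes in $(R^{hG})^{-d}(MSU)$, for $p=2$ and for $p=3$. Now apply Lemma 2.1. $\square$

## 4. Vanishing theorems on generalized complete intersections

**4.1. Vanishing theorems.** Let $X$ be a closed connected manifold and $E=L_1\oplus\cdots\oplus L_t$ a sum of complex line bundles on $X$, with $t\ge0$. Put $\ell_\alpha=c_1(L_\alpha)$. The zero locus $V$ of a transversal section of $E$ is a *generalized complete intersection*.

A string structure on $TX-E$ induces one on $V$, and the resulting bordism class does not depend on the section. We always use this induced structure and its underlying spin structure.

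**Theorem 4.1.** *Suppose that $S^1$ acts effectively on $X$, and that the fixed point set has a component $Z$ of codimension two with $H_i(X,Z;\mathbf Z)=0$ for $i\le2$. Then, for every string structure on $TX-E$,*
$$\sigma(V)=0\quad\text{in }\pi_*\mathrm{tmf}.$$

The submanifold $V$ need not be invariant under the action.

**Corollary 4.1.** *We have $\sigma(V)=0$ in each of the following cases.*

*(i) $X=\mathbf P(F)$ for a complex vector bundle $F$ of rank at least three over a closed manifold, and $TX-E$ is string.*

*(ii) $X$ is a smooth compact toric variety, some invariant divisor meets all the others, and $TX-E$ is string.*

*(iii) $X$ is a smooth compact toric variety of positive dimension, and the classes $u_i$ of its invariant divisors satisfy $\sum u_i^2=\sum\ell_\alpha^2$ in $\mathrm{Sym}^2H^2(X;\mathbf Z)$.*

Case (ii) contains all generalized Bott manifolds that are not Bott manifolds, so it refines [19, Corollary 5.2(1)]. Case (iii) refines the main theorem of [21].

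**Theorem 4.2.** *Let $X=\mathbf CP^n\times B$, with $n\ge2$ and $B$ closed and even dimensional, and let $L$ be a line bundle on $X$. Define $\kappa$ by $\dim V$ as in Section 3.1. Then every string structure on $TX-E-\Lambda_\kappa(L)$ gives $\sigma_c(V)=0$.*

Now let $X=\mathbf CP^{n_1}\times\cdots\times\mathbf CP^{n_s}$, with hyperplane classes $x_\beta$, and write $\ell_\alpha=\sum_\beta d_{\alpha\beta}x_\beta$. We assume that $D=(d_{\alpha\beta})$ has no zero row, since otherwise $V$ bounds. As in [10], let $m_\beta$ be the number of nonzero entries in the $\beta$-th column of $D$. A string structure on an oriented virtual bundle over $X$ is unique if it exists.

**Corollary 4.2.** *Let $X$ be a product of complex projective spaces.*

*(i) If $TX-E$ is string and $\dim V>0$, then $\sigma(V)=0$.*

*(ii) If $m_\beta+2\le n_\beta$ for all $\beta$ and $V$ is string, then $TX-E$ is string and $\sigma(V)=0$. In particular $\phi(V)=0$ when $\dim V=8k+2$, with no parity condition on $D$.*

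*(iii) If $m_\beta+2\le n_\beta$ for all $\beta$ and $V$ is string$^c$ for a line bundle $L$ defined on $X$, then $TX-E-\Lambda_\kappa(L)$ is string and $\sigma_c(V)=0$.*

Parts (ii) and (iii) strengthen Theorems 4.2 and 4.1 of [10], respectively. For example, the rows $(1,2,2)$, $(2,1,-2)$, $(2,-2,1)$ define a string 42-manifold in $(\mathbf CP^8)^3$. It is covered by (ii), and none of its rows is even.

**Corollary 4.3.** *A smooth algebraic complete intersection of complex dimension at least two in $\mathbf CP^N$ has $\sigma=0$ for any string structure that it admits.*

For the numerical genus, one factor is enough.

**Theorem 4.3.** *Let $X$ be a product of complex projective spaces, and suppose that $V$ is string$^c$ for a line bundle defined on $X$. If $m_\beta+2\le n_\beta$ for at least one $\beta$, then $W_c(V)=0$. In particular $W(V)=0$ if $V$ is string and one such $\beta$ exists.*

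**4.2. A lemma on residues.** This is the Landweber–Stong argument with nilpotent parameters.

**Lemma 4.1.** *Let $y_0,\dots,y_t,w_1,\dots,w_N$ be nilpotent elements of a finite dimensional commutative $\mathbf C$-algebra. Let $d_0,\dots,d_t$ be integers with $\kappa d_0^2+\sum_{\alpha\ge1}d_\alpha^2=N$, where $\kappa\in\{1,3\}$. Put*
$$f(z)=\frac{\chi_\kappa(d_0z+y_0)\prod_{\alpha\ge1}\vartheta(d_\alpha z+y_\alpha)}{\prod_{i}\vartheta(z+w_i)},\qquad \delta=\kappa d_0y_0+\sum_{\alpha\ge1}d_\alpha y_\alpha-\sum_iw_i.$$
*If $\delta f=0$, then $\mathrm{Res}_{z=0}f=0$.*

*Proof.* We have $d_0+\sum_{\alpha\geq1} d_\alpha\equiv N \pmod 2$. So (2.1) gives $f(z+2\pi i)=f(z)$ and $f(z+2\pi i\tau)=e^{-\delta}f(z)=f(z)$. Thus $f$ is elliptic with poles only at the lattice points, and its residue is zero. $\square$

**4.3. Enlarging the ambient manifold.** Write $\xi_r$ for the standard representation of $U(r)$. For toric manifolds, the following construction is the iterated wedge of [4].

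**Lemma 4.2.** *Under the hypotheses of Theorem 4.1, there are closed connected manifolds $X=X_1\subset X_2\subset\cdots$ with compatible $U(r)$-actions on $X_r$, and compatible equivariant line bundles $H$ on the $X_r$, with the following properties.*

*(a) $X_r\subset X_{r+1}$ is the zero locus of a transversal $U(r)$-equivariant section of $H$.*

*(b) $H^i(X_r,X;\Gamma)=0$ for $i\le4$ and every abelian group $\Gamma$.*

*(c) There is a point $o\in X$, fixed by every $U(r)$, such that $T_oX_r\cong T_oZ\oplus\xi_r$ and the action on $T_oZ$ and $H_o$ is trivial.*

*(d) Every line bundle on $X$ extends to compatible equivariant line bundles on the $X_r$, with trivial action at $o$.*

*Proof.* The hypothesis implies that $Z$ is connected. Its normal bundle $\mathcal N$ is a Hermitian line bundle on which $S^1$ acts by scalar multiplication. Identify a closed invariant tubular neighbourhood of $Z$ with the unit disc bundle of $\mathcal N$. Set
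$$X_r=\big((X\setminus Z)\times S^{2r-1}\big)/S^1\ \cup\ \{\text{open unit disc bundle of }\mathcal N\otimes\xi_r\}.$$
Here $z\cdot(p,w)=(zp,z^{-1}w)$, and the two pieces are glued by $[v,w]\mapsto v\otimes w$ for $0\neq v\in\mathcal N$. This is a closed connected $U(r)$-manifold, and $X_1=X$. Take $o\in Z$.

Let $K$ be an $S^1$-line bundle on $X$ with trivial action over $Z$. On the tubular neighbourhood it is equivariantly the pullback of $K|_Z$. Hence the bundle it induces on the first piece of $X_r$ extends over the second piece as the pullback of $K|_Z$. These extensions are $U(r)$-equivariant and compatible.

Every line bundle on $X$ admits such an action. Indeed, consider the Gysin sequence
$$H^2_{S^1}(X)\to H^2(X)\to H^1_{S^1}(X).$$
The corresponding second map for $Z$ is zero. Also $H^1_{S^1}(X)\to H^1_{S^1}(Z)$ is injective, because $H^1_{S^1}(X,Z)=0$. So the first map is onto, and the action lifts to every line bundle by [14]. Tensoring with a character makes the action trivial over $Z$. This proves (d).

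To define $H$, take the trivial bundle of weight $-1$ on $X\setminus Z$. Glue it to the pullback of $\mathcal N$, with trivial action on the fibres, by $(v,\lambda)\mapsto\lambda v/|v|$. Extend the result to $X_r$ as above. Property (c) is clear.

Let $\rho>0$ be a smooth invariant function on $X\setminus Z$ that equals $|v|$ on the disc bundle. The formula $[p,w]\mapsto\rho(p)w$ agrees with the tautological section on the second piece. It therefore defines an equivariant section of $H\otimes\xi_r$. For $r\geq 2$ its last component vanishes transversally along $X_{r-1}$, which proves (a).

Finally, normalizing the last coordinate of $w$ to be positive gives $X_r\setminus X_{r-1}\cong(X\setminus Z)\times\mathbf R^{2r-2}$. Hence
$$H^i(X_r,X_{r-1};\Gamma)\cong H^{i-2r+2}(X,Z;\Gamma).$$
For $r\geq 2$ this vanishes when $i\le4$, which proves (b). $\square$

**4.4. Proof of Theorem 4.1.** Let $d=\dim V$. Extend $E$ by Lemma 4.2(d), and put
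$$F_r=E\oplus H^{\oplus(r-1)},\qquad A_r=TX_r-F_r-\xi_r+\mathbf C^r.$$
We regard $A_r$ as a virtual bundle of rank $d$ on the total space of
$$\pi:Y_r=ESU(r)\times_{SU(r)}X_r\longrightarrow BSU(r).$$
By Lemma 4.2(a), $A_{r+1}$ restricts to $A_r$ on $Y_r$. In particular $A_r$ restricts to $TX-E$ on $X=Y_1$.

*Step 1. The string structure on $TX-E$ extends to $A_r$, uniquely up to homotopy relative to $X$.*

The space $BSU(r)$ is 3-connected. Lemma 4.2(b) and the Serre spectral sequence therefore give $H^i(Y_r,X;\Gamma)=0$ for $i\le3$. They also show that the section of $\pi$ defined by $o$ induces an isomorphism
$$H^4(Y_r,X;\mathbf Z)\cong H^4(BSU(r),\mathrm{pt};\mathbf Z).$$
The only possible obstruction lies in this group. It vanishes because, by (c) and (d), $A_r$ is trivial along that section. Uniqueness follows from the vanishing in degrees at most three.

*Step 2. The class $\sigma(V)$ extends over $MSU$.*

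Let $M_r=BSU(r)^{\xi_r-\mathbf C^r}$ be the Thom spectrum. Then $M_1=S^0$ and $\operatorname{hocolim}M_r=MSU$. The equivariant Pontryagin–Thom collapse, followed by the zero section of $F_r$, is a map
$$S^0\longrightarrow X_r^{-TX_r}\longrightarrow X_r^{F_r-TX_r}.\tag{4.1}$$
Smash it with $S^{\xi_r-\mathbf C^r}$, take homotopy orbits, and use Step 1. This gives
$$\Phi_r:\ M_r\longrightarrow Y_r^{-A_r}\longrightarrow\Sigma^{-d}MString\xrightarrow{\ \sigma\ }\Sigma^{-d}\mathrm{tmf}.$$
By the Pontryagin–Thom construction, $\Phi_1=\sigma(V)$.

Scaling the section in Lemma 4.2(a) gives an $SU(r)$-equivariant homotopy between the maps
$$S^0\to X_{r+1}^{-TX_{r+1}}\to X_{r+1}^{H-TX_{r+1}}\qquad\text{and}\qquad S^0\to X_r^{-TX_r}\to X_{r+1}^{H-TX_{r+1}}.$$
The first ends with the zero section and the second with the inclusion. Together with the uniqueness in Step 1, this shows that $\Phi_{r+1}$ restricts to $\Phi_r$. By the Milnor sequence, some $\Phi\in\mathrm{tmf}^{-d}(MSU)$ restricts to every $\Phi_r$.

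*Step 3. The class $\Phi$ is rationally zero.*

The rational cohomology of $MSU$ is the inverse limit of that of the $M_r$, so it suffices to treat $\Phi_r$ for $r\ge2$. Under the Thom isomorphism and $q$-expansion, the rational image of $\Phi_r$ is
$$\pi_*\big(e(F_r)\,\mathcal W(A_r)\big)=\mathcal W(\xi_r)^{-1}I_r,\qquad I_r=\pi_*\big(\mathcal W(TX_r)\,\vartheta(F_r)\big).\tag{4.2}$$
If $\dim X$ is odd, then $I_r=0$ because $BSU(r)$ has no odd cohomology.

Suppose that $\dim X$ is even. Since $TX_r-F_r$ is spin, $X_r$ has a spin$^c$ structure with line bundle $\det F_r$. The action of the simply connected group $SU(r)$ lifts to it. By Step 1, $p_1(F_r-TX_r)=-p_1(\xi_r)$ rationally on $Y_r$.

On a circle in $SU(r)$ with weights $(a_1,\dots,a_r)\ne0$, this class is $-(\sum a_i^2)u^2$. By Theorem 2.1, $I_r$ restricts to zero on every such circle. The coefficients of its homogeneous components are thus polynomials on the Lie algebra of the maximal torus that vanish on the integer lattice. Hence $I_r=0$.

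Theorem 3.1 now gives $\sigma(V)=\Phi_1=0$. $\square$

**4.5. Proof of Theorem 4.2.** We may assume that $B$ is connected. Let $x$ be the hyperplane class. Write
$$\ell_\alpha=d_\alpha x+y_\alpha,\qquad c=c_1(L)=d_0x+y_0,\qquad y_\alpha\in H^2(B).$$
Since $n\ge2$, the vanishing of $p_1(TX-E-\Lambda_\kappa(L))$ gives the rational identities
$$\kappa d_0^2+\sum_{\alpha\ge1}d_\alpha^2=n+1,\qquad \kappa d_0y_0+\sum_{\alpha\ge1}d_\alpha y_\alpha=0.\tag{4.3}$$

The manifolds $X_r=\mathbf P(\mathbf C^n\oplus\xi_r)\times B$, with $H=\mathcal O(1)$ and $Z=\mathbf P(\mathbf C^n)\times B$, have properties (a)–(d). We repeat Steps 1 and 2 of Section 4.4 with $A_r$ replaced by $A_r-\Lambda_\kappa(L)$. We follow (4.1) by the equivariant map
$$X_r^{F_r-TX_r}\longrightarrow X_r^{F_r+\Lambda_\kappa(L)-TX_r}$$
defined as follows. For $\kappa=1$ it is the zero section of $L$. For $\kappa=3$ it is induced by the fibrewise map $S^L\to S^{L^2}$, $v\mapsto v^2$.

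The two steps are otherwise unchanged. When $\kappa=3$, the proper map $v\mapsto v^2$ on $X$ is properly homotopic to $v\mapsto v^2-s$. So in both cases $\Phi_1=\sigma(V^\natural)=\sigma_c(V)$.

In (4.2) the integrand acquires the factor $\chi_\kappa(c)$. For $\kappa=3$ this is because the squaring map has fibre degree two and $2\,\mathcal W(L)/\mathcal W(L^2)=\chi_3(c)$. Let $w_1,\dots,w_r$ be the Chern roots of $\xi_r$. Integration over $\mathbf P(\mathbf C^n\oplus\xi_r)$ gives
$$I_r=\int_B\mathcal W(TB)\ \mathrm{Res}_{z=0}\frac{\chi_\kappa(d_0z+y_0)\,\vartheta(z)^{r-1}\prod_\alpha\vartheta(d_\alpha z+y_\alpha)}{\vartheta(z)^n\prod_{i=1}^r\vartheta(z+w_i)}.$$
Here we work modulo an arbitrarily high degree in the $w_i$, so that they are nilpotent.

By (4.3) and $\sum w_i=0$, Lemma 4.1 applies with $N=n+r$ and $\delta=0$. Thus $I_r=0$, and Theorem 3.1 finishes the proof. $\square$

Taking $c=0$ in this computation shows that Theorem 2.1 is not needed for products of projective spaces.

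**4.6. Proof of Theorem 4.3.** Write $X=\mathbf CP^n\times B$, where $n=n_\beta$, and use the notation of Section 4.5. Consider
$$Q=p_1(X)-\sum_\alpha\ell_\alpha^2-\kappa c^2=ax^2-2\delta x+b.$$
Here $b\in H^4(B)$, and
$$a=n+1-\kappa d_0^2-\sum_{\alpha\ge1}d_\alpha^2,\qquad \delta=\kappa d_0y_0+\sum_{\alpha\ge1}d_\alpha y_\alpha.$$

The class $Q$ vanishes on $V$, so $Q\prod_\alpha\ell_\alpha=0$ in $H^*(X;\mathbf Q)$. The left side has degree at most $m_\beta+2\le n$ in $x$. The identity therefore holds in the polynomial ring $H^*(B;\mathbf Q)[x]$.

Each $\ell_\alpha$ with $d_\alpha\neq0$ has an invertible leading coefficient and can be cancelled. Let $e_0$ be the product of the $y_\alpha$ with $\alpha\geq1$ and $d_\alpha=0$. We obtain
$$ae_0=0,\qquad\delta e_0=0.$$

By (3.1), $2W_c(V)=\int_B\mathcal W(TB)\,\mathrm{Res}_{z=0}f$. Here $f$ is the function of Lemma 4.1 with $N=n+1$ and all $w_i=0$, and it is a multiple of $e_0$. If $e_0=0$, then $f=0$. Otherwise $a=0$ and $\delta f=0$, so Lemma 4.1 applies. The last assertion of the theorem is the case $c=0$. $\square$

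**4.7. Proof of the corollaries.**

*Proof of Corollary 4.1.* (i) We may assume that the base is connected. The manifold $X$ is a transversal zero locus of $\mathcal O(1)$ in $X'=\mathbf P(F\oplus\mathbf C)$. It is also a fixed component of the circle acting on the summand $\mathbf C$.

The quotient $X'/X$ is the Thom space of a complex bundle of rank at least three, so $H_i(X',X)=0$ for $i\le5$. Hence the $L_\alpha$ extend to $X'$, and the string structure extends to $TX'-E-\mathcal O(1)$. Apply Theorem 4.1 to $V\subset X'$.

(ii) Let $Z$ be the given divisor and $v_1$ the primitive generator of its ray. The circle defined by $v_1$ fixes $Z$. Both $X$ and $Z$ are simply connected.

The group $H^2(X)$ is generated by $u_2,\dots,u_N$, with relations given by the characters orthogonal to $v_1$. Since $Z$ meets all the other divisors, $H^2(Z)$ has the same presentation. So $H_2(Z)\to H_2(X)$ is an isomorphism, and Theorem 4.1 applies.

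(iii) Let $X'$ be the smooth compact toric variety obtained by repeating the first homogeneous coordinate of $X$, that is, the wedge of [4]. Then $H^2(X')=H^2(X)$, and the invariant divisors of $X'$ have classes $u_1,u_1,u_2,\dots,u_N$. One of them is $X$, and it meets all the others.

The hypothesis gives $p_1(TX'-E-\mathcal O(u_1))=0$. Reducing it modulo 2 in the polynomial ring $\mathrm{Sym}^*H^2(X;\mathbf F_2)$ gives $\sum u_i\equiv\sum\ell_\alpha$, so $w_2$ vanishes too. As $H^4(X';\mathbf Z)$ is torsion-free, this bundle is string. Apply (ii) to $V\subset X'$. $\square$

*Proof of Corollary 4.2.* (i) If some $n_\beta\ge2$, use Corollary 4.1(i). Otherwise $X=(\mathbf CP^1)^s$, and $\sum\ell_\alpha^2=0$ says that the columns of $D$ are pairwise orthogonal. Since $\dim V>0$, we have $s>t$, so some column is zero. Then $V$ is string bordant to a product $V'\times S^2$, which bounds.

(ii), (iii) Put $\kappa=0$ in case (ii). The class $Q$ of Section 4.6 satisfies $Q\prod\ell_\alpha=0$. This product has degree at most $n_\beta$ in each $x_\beta$, so $Q$ is the zero polynomial, as in [10, Section 4.2].

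The coefficients of the $x_\beta^2$ in $Q$, reduced modulo 2, are the coefficients of $w_2$ of the virtual bundle in question. So that bundle is spin with $p_1=0$. It is string because $H^4(X;\mathbf Z)$ is torsion-free. Now use Corollary 4.1(i) and Theorem 4.2. $\square$

*Proof of Corollary 4.3.* By Corollary 4.2(ii), the induced string structure has $\sigma=0$, and the degrees satisfy $\sum(d_\alpha^2-1)=\dim_{\mathbf C}V+1$. This equation has no solution when $\dim_{\mathbf C}V=3$.

In the remaining dimensions $V$ is simply connected and $H^3(V;\mathbf Z)=0$, by the Lefschetz theorem and Poincaré duality. So the string structure is unique up to orientation. $\square$

**4.8. The role of the hypotheses.**

**Example 4.1.** The condition $H_2(X,Z)=0$ cannot be dropped from Theorem 4.1. Take $E=0$ and $X=S^3$ with its Lie framing, and let $Z$ be a great circle fixed by a rotation. Then $H_i(X,Z)=0$ for $i\le1$, but $\sigma(X)=\nu\ne0$.

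**Example 4.2.** In Corollary 4.2(ii), $m_\beta+2\le n_\beta$ cannot be weakened to $m_\beta+1\le n_\beta$. On a plane cubic, the induced spin structure is the trivial square root of the canonical bundle. Its mod 2 index is $h^0(\mathcal O)=1$, so $\phi\ne0$.

**Example 4.3.** The inequality cannot be omitted from Theorem 4.3. Let $\mathcal F\subset(\mathbf CP^5)^3$ consist of the triples of lines that are pairwise orthogonal for both the Hermitian and the complex symplectic form on $\mathbf H^3=\mathbf C^6$. Then $\mathcal F=Sp(3)/T$.

If $x,y,z$ are the hyperplane classes, $\mathcal F$ is a generalized complete intersection with classes $x\pm y$, $x\pm z$, $y\pm z$. It is stably parallelizable, its cohomology is torsion-free, and $x^2+y^2+z^2=0$ on it.

Orient $\mathcal F$ so that it is dual to $(x^2-y^2)(x^2-z^2)(y^2-z^2)$. Then $\int_{\mathcal F}x^ay^bz^c$ is the sign of $(a,b,c)$ as a permutation of $(1,3,5)$. It is zero if $(a,b,c)$ is not such a permutation.

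Let $V\subset\mathcal F$ be the 8-manifold cut out by the classes $2\lambda_\alpha$, where
$$(\lambda_1,\dots,\lambda_5)=(2x+y,\ 2y-x,\ 2x,\ 2y,\ 3z).$$
Since $\sum\lambda_\alpha^2=9(x^2+y^2+z^2)=0$ and the classes $2\lambda_\alpha$ are even, $T\mathcal F-E$ is string. We have
$$\prod\lambda_\alpha=12z\,(-2x^3y+3x^2y^2+2xy^3),$$
$$\sum\lambda_\alpha^4=33x^4+24x^3y+48x^2y^2-24xy^3+33y^4+81z^4.$$
In their product, the monomials that contribute are
$$12\,(42x^5y^3z-42x^3y^5z-162x^3yz^5+162xy^3z^5).$$
The integral is $12(-42-42+162+162)=2880$. Hence
$$\widehat A(V)=-\frac1{2880}\int_{\mathcal F}\prod(2\lambda_\alpha)\sum(2\lambda_\alpha)^4=-512.$$

So $V$ is a string generalized complete intersection in $(\mathbf CP^5)^3$ with $W(V)\neq0$. Wiemeler [19, Remark 4.4] asked whether his vanishing theorem extends to generalized complete intersections of positive dimension in full flag manifolds $G/T$. This example shows that it does not.

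**Remark 4.1.** Example 4.1 also shows that the results of [19] for homogeneous spaces do not lift to tmf in full generality. We have not decided whether $\sigma(V)$ always vanishes in Grassmannians of planes or of higher dimensional subspaces. Nor have we decided whether the numerical Theorem 4.3 remains true under the inequality $m_\beta+1\le n_\beta$.
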